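\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\wl}{wl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}

\title[Weisfeiler-Leman dimension over abelian $p$-groups]{On the Weisfeiler-Leman dimension of Cayley graphs over abelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If all $S$-rings over a group are separable, then the $2$-dimensional Weisfeiler-Leman algorithm decides isomorphism of Cayley graphs over this group. Few abelian $p$-groups have this property, and we ask which dimension the others require. We prove that it is at least exponential in the rank, even for pairs of undirected Cayley graphs over the same group. For elementary abelian $2$-groups it is thus at least a fixed power of the order. We also prove that it is at most polynomial in $p$ and in the index of a largest cyclic subgroup. Finally, a fixed dimension suffices for the Cayley color graphs over a class of abelian $2$-groups if and only if this index is bounded on the class.
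\\
\\
\textbf{Keywords}: Schur rings, Cayley graphs, Weisfeiler-Leman dimension, $p$-groups.
\\
\textbf{MSC}: 05E30, 05C60, 20K01.
\end{abstract}

\maketitle

\section{Introduction}

A finite group is \emph{separable} with respect to a class of groups if every algebraic isomorphism from an $S$-ring over it to an $S$-ring over a group of the class is induced by a combinatorial isomorphism. Ryabov~\cite{Ry3} showed that the abelian $p$-groups separable with respect to abelian groups are the cyclic ones and
$$C_2\times C_{2^k},\quad C_3\times C_{3^k},\quad C_2^3,\quad C_3^3.$$
Other abelian groups are considered in~\cite{Ry4}. The notion is motivated by the isomorphism problem: over a separable group, non-isomorphic Cayley graphs are distinguished by the $2$-dimensional Weisfeiler-Leman algorithm. For a group outside the list, one would like to know whether a higher dimension helps, and how high it must be.

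A \emph{color graph} is a finite set $\Omega$ with a coloring $c$ of $\Omega\times\Omega$. Isomorphisms are required to preserve every color. It is a \emph{Cayley color graph} over an abelian group $G$ if $\Omega=G$ and $c(x,y)$ depends only on $y-x$. Two color graphs are \emph{$\mathrm{WL}_m$-equivalent} if the $m$-dimensional Weisfeiler-Leman algorithm does not distinguish them. Let $\wl(G)$ be the least $m\geq 2$ such that each Cayley color graph over $G$ is isomorphic to every color graph $\mathrm{WL}_m$-equivalent to it. Define $\wl_0(G)$ in the same way, but with both graphs required to be Cayley color graphs over $G$. Then $\wl_0(G)\leq\wl(G)$, and $\wl_0(G)=2$ for the groups listed above.

Beyond this list, the known estimates concern mainly cyclic groups. Ponomarenko~\cite{Po} proved that dimension $3$ identifies every circulant graph of prime power order. Wu and Ponomarenko~\cite{WP} proved that dimension $O(\log n)$ distinguishes any two non-isomorphic circulant graphs of order $n$. Wu, Ren and Ponomarenko~\cite{WRP} found circulant graphs of order $n$ that require dimension $c\sqrt{\log n}$. To our knowledge, this is the best published lower bound for Cayley graphs over abelian groups. For arbitrary graphs the worst case is linear in $n$~\cite{CFI}, and for vertex-transitive graphs a bound of order $\sqrt n$ was obtained in~\cite{FKPV}.

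Our first result is an upper bound that does not depend on the exponent of the group.

\begin{theo}\label{main1}
There is an absolute constant $C$ such that $\wl(G)\leq (ph)^C$ for every abelian $p$-group $G$ having a cyclic subgroup of index at most $h$.
\end{theo}

The results of~\cite{Po,Ry1} for cyclic groups and for $C_2\times C_{2^k}$, $C_3\times C_{3^k}$ rest on complete descriptions of the $S$-rings over these groups. The proof of Theorem~\ref{main1} needs no such description. Our second result shows that the logarithmic bound of~\cite{WP} fails badly for non-cyclic groups.

\begin{theo}\label{main2}
There is an absolute constant $N_0$ such that for every prime $p$ and every $N\geq N_0$ the following statements hold.

$(1)$ There are two non-isomorphic undirected Cayley graphs over $C_p^N$ that are $\mathrm{WL}_m$-equivalent for all $m\leq 2^{N/20}$. For fixed $p$, the exponent $N/20$ can be replaced by $\frac{p-1}{4p-1}N-O(\log N)$.

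$(2)$ There is an undirected Cayley graph over $C_p^N$ that is $\mathrm{WL}_m$-equivalent to a non-isomorphic graph for all $m\leq 2^{N/2-O(\log N)}$.
\end{theo}

Thus, for the elementary abelian group $G$ of order $n=2^N$ we have
$$\wl_0(G)\geq n^{1/7}/(\log n)^{O(1)}\quad\text{and}\quad \wl(G)\geq n^{1/2}/(\log n)^{O(1)}.$$
The lower bounds pass to overgroups (Lemma~\ref{subgroup}). So for fixed $p$ and $G=C_{p^k}\times C_p^N$, both $\wl_0(G)$ and $\wl(G)$ are $2^{\Theta(N)}$, uniformly in $k$. In particular, the polynomial dependence on $h$ in Theorem~\ref{main1} is necessary.

Large rank is not the only obstruction.

\begin{theo}\label{main3}
There is an absolute constant $c>0$ such that $\wl_0(C_{2^k}^2)\geq ck$ and $\wl_0(C_{p^k}^3)\geq ck$ for all primes $p$ and all $k\geq 1$.
\end{theo}

Together these theorems give the analogue of Ryabov's classification for an arbitrary fixed dimension when $p=2$.

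\begin{theo}\label{main4}
For a class $\mathcal{K}$ of abelian $2$-groups the following statements are equivalent:

$(1)$ $\wl_0(G)$ is bounded on $\mathcal{K}$;

$(2)$ $\wl(G)$ is bounded on $\mathcal{K}$;

$(3)$ the groups of $\mathcal{K}$ have cyclic subgroups of bounded index.

\noindent For a class of abelian $p$-groups, where $p$ is a fixed odd prime, $(3)$ implies $(2)$, and $(1)$ implies that the groups have $2$-generated subgroups of bounded index.
\end{theo}

For odd $p$ we do not settle the remaining case, that of two unbounded cyclic factors, such as $C_{p^k}\times C_{p^k}$. We also do not determine the best exponents in Theorem~\ref{main2}.

Several earlier ideas are used. All lower bounds encode locally consistent linear systems, as in~\cite{CFI}. Connection sets made of affine subspaces, with polynomial maps as isomorphisms, come from the non-CI graphs of Muzychuk~\cite{Mu} and Somlai~\cite{So}, and the block in Subsection~4.3 is adapted from~\cite{So}. Theorem~\ref{main3} adapts the multiplier constructions of~\cite{EP,WRP} to $p$-groups. In Theorem~\ref{main1}, the induction along generalized wreath products is in the spirit of~\cite{Po}, and the use of random distinguishing points goes back to Babai~\cite{Ba}.

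Section~2 collects the preliminaries. Theorem~\ref{main1} is proved in Section~3, Theorem~\ref{main2} in Section~4, and Theorems~\ref{main3} and~\ref{main4} in Section~5.

\medskip

{\bf Notation.}

Abelian groups are written additively. The order of $x$ is $|x|$, the exponent of $G$ is $\exp(G)$, and $C_n$ is the cyclic group of order $n$.

For $X\subseteq G$ and $m\in\Z$ we put $mX=\{mx:x\in X\}$ and $\rad(X)=\{g:X+g=X\}$.

For a function $f$ on a vector space we put $(\Delta_vf)(x)=f(x+v)-f(x)$.

\section{$S$-rings and the Weisfeiler-Leman algorithm}

\subsection{Definitions and basic facts}

An \emph{$S$-ring} $\cA$ over an abelian group $G$ is given by a partition of $G$ into \emph{basic sets}. It is required that $\{0\}$ is basic, that $-X$ is basic whenever $X$ is, and that for basic sets $X,Y$ the number of representations $z=x+y$ with $x\in X$, $y\in Y$ depends only on the basic set containing $z$. Unions of basic sets are called \emph{$\cA$-sets}, and subgroups that are $\cA$-sets are called \emph{$\cA$-subgroups}.

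We use the following standard facts, see~\cite{MP,Wi}. Sums and intersections of $\cA$-sets are $\cA$-sets. If $X$ is an $\cA$-set, then $\langle X\rangle$ and $\rad(X)$ are $\cA$-subgroups. A basic set has the same number of elements in every coset of an $\cA$-subgroup that it meets. If $L\leq U$ are $\cA$-subgroups, then the images of the basic sets inside $U$ form an $S$-ring $\cA_{U/L}$ over $U/L$. By Schur's theorem, $mX$ is basic whenever $X$ is basic and $m$ is coprime to $|G|$.

The \emph{scheme} of $\cA$ is the color graph on $G$ in which $c(x,y)$ is the basic set containing $y-x$. The $2$-dimensional Weisfeiler-Leman algorithm turns every Cayley color graph over $G$ into the scheme of an $S$-ring. A non-empty set $T\subseteq G$ is a \emph{base} of $\cA$ if, after the points of $T$ are given individual colors, the color refinement ($1$-dimensional Weisfeiler-Leman) algorithm gives different colors to all points of the scheme.

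\subsection{Strategies}

Let $\cX$ and $\cY$ be color graphs. A \emph{$K$-strategy} from $\cX$ to $\cY$ is a non-empty family $\cW$ of color-preserving partial bijections, each defined on at most $K$ points, that is closed under restrictions and has the following property. For every $\pi\in\cW$ with $|\pi|<K$ there is a bijection $\beta$ from the points of $\cX$ to the points of $\cY$ such that $\pi\cup\{(x,\beta(x))\}\in\cW$ for all $x$. We call $\beta$ a \emph{bijection for $\pi$}.

By~\cite{CFI,He}, for $m\geq 2$ two color graphs are $\mathrm{WL}_m$-equivalent if and only if there is an $(m+1)$-strategy between them. The members of a $K$-strategy with $K\geq 3$ preserve the colorings produced by the $2$-dimensional algorithm.

\begin{lemm}\label{subgroup}
Let $H\leq G$. Suppose that $\cX$ is a Cayley (color) graph over $H$, that $\cY\not\cong\cX$, and that there is a $K$-strategy from $\cX$ to $\cY$. Then there is such a pair for $G$. If $\cY$ is a Cayley (color) graph over $H$, then both new graphs are Cayley (color) graphs over $G$.
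\end{lemm}

\begin{proof}
Take the disjoint unions of $|G:H|$ copies of $\cX$ and of $\cY$. In the case of color graphs, give a new color to the pairs from different copies. Use the strategy in each copy separately.
\end{proof}

\subsection{Locally consistent systems}

Let $I$ be a finite set of \emph{sites}, and let $W_a$, $a\in I$, be finite vector spaces over a prime field $\F$. A linear system with unknowns $f(a)\in W_a$ is given by a vector space $\cC$ of \emph{equations} and linear maps $\partial:\cC\to\bigoplus_a W_a^*$ and $\gamma:\cC\to\F$. The equation $u$ reads $(\partial u)(f)=\gamma(u)$. Suppose that each equation has a \emph{size} $\|u\|$, which is subadditive, invariant under non-zero scalars, and positive for $u\neq 0$, with $\|0\|=0$. The next lemma is a form of the usual expansion argument, compare~\cite{BW}.

\begin{lemm}\label{local}
Suppose that $\|u\|\leq C|\supp\partial u|$ whenever $\|u\|\leq 2t$. For $Z\subseteq I$ with $|Z|\leq t/C$, let $\cF(Z)$ be the set of assignments on $Z$ that satisfy all equations $u$ with $\|u\|\leq t$ and $\supp\partial u\subseteq Z$. Then $\cF(Z)\neq\varnothing$, and the restriction map $\cF(Z')\to\cF(Z)$ is onto whenever $Z\subseteq Z'$ and $|Z'|\leq t/C$.
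\end{lemm}

\begin{proof}
Let $\cC_Z$ be the set of equations defining $\cF(Z)$. The sum of two of them has size at most $2t$, and hence at most $C|Z|\leq t$. So $\cC_Z$ is a subspace. By the hypothesis, $\partial$ is injective on it. In particular, $\cC_\varnothing=0$ and $\cF(\varnothing)\neq\varnothing$.

An element of $\cF(Z)$ is a linear function on $\bigoplus_{a\in Z}W_a^*$. The rule $\partial u\mapsto\gamma(u)$ defines a linear function on $\partial\cC_{Z'}$. The two functions agree on the intersection $\partial\cC_Z$ of their domains. A common extension to $\bigoplus_{a\in Z'}W_a^*$ is an element of $\cF(Z')$.
\end{proof}

\section{$S$-rings over $p$-groups with a large cyclic subgroup}

Throughout the section $G$ is a non-trivial abelian $p$-group with a cyclic subgroup of index at most $h$, and $\cA$ is an $S$-ring over $G$. Every section of $G$ also has a cyclic subgroup of index at most $h$. Let $C$ be a cyclic subgroup of $G$ of maximal order and $P$ its subgroup of order $p$. Put
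$$Q=ph,\qquad b=Q^{18}.$$
All constants hidden in $Q^{O(1)}$ are absolute.

\subsection{Basic sets}

For a basic set $X$ and $w\in G$ put
$$\nu_X(w)=|\{x\in X:\ x+w\notin X\}|.$$
This number depends only on the basic set containing $w$. Moreover, $\nu_X(-w)=\nu_X(w)$ and $\nu_X(w+w')\leq\nu_X(w)+\nu_X(w')$. If $X\neq\{0\}$, let $i(X)$ be the least positive integer $i$ such that $mX=X$ for all $m\equiv 1\pmod{p^i}$.

\begin{lemm}\label{almost}
Let $X\neq\{0\}$ be a basic set and $i=i(X)$.

$(1)$ If $x\in X$ and $|x|=p^l$, then $l\geq i$ and $|X|\geq p^{l-i}$.

$(2)$ $\nu_X(w)\leq 2Q^2$ for every $w\in P$.
\end{lemm}

\begin{proof}
Each $m\equiv 1\pmod{p^l}$ fixes $x$, and so fixes $X$ by Schur's theorem. Hence $l\geq i$. The $p^{l-i}$ elements $mx$ with $m\equiv 1\pmod{p^i}$ lie in $X$. This proves~(1).

In the group of units modulo $\exp(G)$, let $M$ be the stabilizer of $X$, and let $U_j$ consist of the units congruent to $1$ modulo $p^j$. The group $U_1$ for odd $p$, and the group $U_2$ for $p=2$, is cyclic of index at most $p$, and all its subgroups are of the form $U_j$. So it meets $M$ inside $U_i$, and $|M:U_i|\leq p$.

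Two elements of $X$ that generate the same subgroup lie in one $M$-orbit. The group $G$ has at most $hp^l$ elements of order $p^l$, and so at most $2h$ cyclic subgroups of this order. Therefore $X$ has at most $2h\cdot p\cdot p^{l-i}=2Qp^{l-i}$ elements of order $p^l$.

Let $|G:C|=p^e$. If $x\in X$ has order $p^l$ with $l>i+e$, then $p^{l-1}x$ generates $P$, and $x+P=(1+p^{l-1}\Z)x\subseteq X$. The number of the remaining elements of $X$ is at most
$$\sum_{l=i}^{i+e}2Qp^{l-i}\leq 4Qh\leq 2Q^2.\qedhere$$
\end{proof}

In the next two lemmas, $X\neq\{0\}$ is a basic set with $\rad(X)=0$ that contains an element $x_0$ with $|G:\langle x_0\rangle|\leq h$.

\begin{lemm}\label{large}
If $|X|>b$, then there are $\cA$-subgroups $S$ and $F$ such that
$$X=(X+S)\setminus F,\qquad |G:S|\leq Q^{O(1)},\qquad |G:F|>h.$$
\end{lemm}

\begin{proof}
Put $E=6Q^3$. Let $Z$ be the basic set containing a generator $w$ of $P$, and let $S=\langle Z\rangle$. There are $|Z|\nu_X(w)$ pairs $(x,z)\in X\times Z$ with $x+z\notin X$. This number is positive because $\rad(X)=0$. All $x\in X$ occur in equally many such pairs, so there are at least $|X|$ of them. By Lemma~\ref{almost}(2),
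$$|S|\geq|Z|\geq |X|/(2Q^2)>8E^2.$$

Lemma~\ref{almost}(1) gives $i(Z)=1$ and $|Z|\geq\exp(S)/p\geq|S|/Q$. So the Cayley graph of $S$ with connection set $Z\cup -Z$ has diameter at most $3Q$, since every third vertex of a geodesic gives a family of disjoint neighborhoods. It follows that
$$\nu_Y(s)\leq 3Q\cdot 2Q^2=E$$
for every basic set $Y$ and every $s\in S$. Let $Y$ have $y$ elements in each $S$-coset that it meets. Summing over $s\in S$, we obtain
\begin{equation}\label{defect}
|Y|\,(|S|-y)\leq E|S|.
\end{equation}
Call $Y$ \emph{small} if $|Y|\leq 2E$. By~\eqref{defect}, a basic set that is not small covers more than half of each $S$-coset that it meets.

The sum of two small sets has at most $4E^2<|S|/2$ elements, so it is a union of small sets. Hence the union $F$ of all small sets is an $\cA$-subgroup. Two different basic sets that are not small cannot meet the same $S$-coset. Neither $X$ nor $Z$ is small, and therefore
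$$X=(X+S)\setminus F,\qquad Z=S\setminus F.$$

Inequality~\eqref{defect} for $Y=Z$ gives $|F\cap S|\leq 2E$, while $|S\cap C|\geq|S|/h>2E$. The subgroups of $C$ form a chain. So $F\cap C\leq S$ and $|F|\leq 2Eh$. In particular, $|G:F|\geq|S|/(2Eh)>h$.

Since $\rad(X)=0$, the set $X$ is not a union of $S$-cosets. So it covers none of them, and every $S$-coset meeting $X$ meets $F$. Thus $x_0\in F+S$, and $|G:S|\leq h|F|\leq 2Eh^2$.
\end{proof}

\begin{lemm}\label{small}
If $|X|\leq b$, then $\cA$ has a base of size $Q^{O(1)}$.
\end{lemm}

\begin{proof}
The group $\langle X\rangle$ has at most $h$ cosets, and a base for it can be translated into each of them. So we may assume that $G=\langle X\rangle$. Put $n=|G|$.

Each generator of $\langle x_0\rangle$ lies in a basic set of size $|X|$. Each element of $G$ is a sum of at most two such generators and at most $h-1$ elements of $X$. Hence every basic set has at most $b^{h+1}$ elements. By Lemma~\ref{almost}(1), every $x\in X$ satisfies
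$$|x|\geq p^{i(X)}\geq |x_0|/b\geq n/(hb).$$

Let $D(w)$ be the set of all $z$ such that $z$ and $z+w$ lie in different basic sets. We claim that
\begin{equation}\label{dist}
|D(w)|\geq\delta n\quad\text{for all } w\neq 0,\qquad\text{where } \delta=1/(4hb^2).
\end{equation}
Suppose first that $|w|<4b$. Choose $x\in X$ with $x+w\notin X$. If $m\equiv 1\pmod{|w|}$, then $mx\in mX$ and $mx+w=m(x+w)\notin mX$. So $|D(w)|\geq|x|/|w|\geq\delta n$.

Now let $|w|\geq 4b$, and let $J$ be the set of generators of $\langle x_0\rangle$. There are at most $b|J|$ pairs $(z,w')\in J\times G$ with $z\notin D(w')$. By Schur's theorem, $|J\setminus D(w')|$ is the same for all generators $w'$ of $\langle w\rangle$, and there are at least $2b$ of these. So $|D(w)|\geq|J|/2\geq n/(4h)$. This proves~\eqref{dist}.

Individualize $0$ and $t=\lceil\delta^{-1}\ln(2b^{h+1}/\delta)\rceil=Q^{O(1)}$ independent random points. A given point $x$ has at most $b^{h+1}$ rivals $x'$ with $c(0,x')=c(0,x)$. By~\eqref{dist}, the probability that one of them has the same color as $x$ after the first round of refinement is at most $b^{h+1}(1-\delta)^t\leq\delta/2$. So for some choice of the points, all but at most $\delta n/2$ points have individual colors after one round. By~\eqref{dist} again, any two points are distinguished by one of these points in the second round.
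\end{proof}

For an $\cA$-subgroup $U\neq 0$, let $U^-$ be the sum of all $\cA$-subgroups of $U$ of exponent less than $\exp(U)$. It is a proper $\cA$-subgroup of $U$.

\begin{prop}\label{structure}
There is a number $B=Q^{O(1)}$ with the following property. For every $\cA$-subgroup $U\neq 0$ and every basic set $X\subseteq U\setminus U^-$, there is an $\cA$-subgroup $R\leq U$ such that
$$X=(X+R)\setminus U^-$$
and $\cA_{U/R}$ has a base of size at most $B$.
\end{prop}

\begin{proof}
The set $X$ contains an element of order $\exp(U)$, since otherwise $\langle X\rangle\leq U^-$. So the image of $X$ in $U/\rad(X)$ satisfies the assumptions of Lemma~\ref{large} or of Lemma~\ref{small}. In the latter case take $R=\rad(X)$.

In the former case let $R$ and $F'$ be the preimages of $S$ and $F$ in $U$. Then $X=(X+R)\setminus F'$. We have $|F'|<|U|/h\leq\exp(U)$, so $F'\leq U^-$. As $X$ is disjoint from $U^-$, the required equality follows. The whole group $U/R$ serves as a base.
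\end{proof}

\subsection{Construction of an isomorphism}

\begin{proof}[Proof of Theorem~\ref{main1}]
Put $K=2hB+3$. Let $\cW$ be a $K$-strategy from a Cayley color graph $\cX$ over $G$ to a color graph $\cY$. We must prove that $\cX\cong\cY$.

After refining both colorings by the $2$-dimensional algorithm, we may assume that $\cX$ is the scheme of an $S$-ring $\cA$ and that the colors of $\cY$ are also basic sets of $\cA$. Every triple of points of $\cY$ is the image of a triple of points of $\cX$ under a member of $\cW$. So in $\cY$ we have $c(y',y)=-c(y,y')$ and
\begin{equation}\label{triangle}
c(y,y'')\subseteq c(y,y')+c(y',y'').
\end{equation}
Hence for an $\cA$-subgroup $R$, the condition $c(y,y')\subseteq R$ is an equivalence relation on $\cY$. Its classes have $|R|$ points, and we call them \emph{$R$-classes}.

For $\pi\in\cW$ with $|\pi|<K$ and $x\in G$, let $\pi[x]$ be the set of all $y$ with $\pi\cup\{(x,y)\}\in\cW$. This set is non-empty, and it can only shrink when $\pi$ is extended. A \emph{mark} on a set $\Gamma\subseteq G$ is a pair $(T,R)$, where $T\subseteq G$, $|T|\leq B$, and $R$ is an $\cA$-subgroup, such that $\pi[x]$ lies in one $R$-class whenever $x\in\Gamma$, $T\subseteq\dom\pi$, and $|\pi|\leq K-2$. A mark on $\Gamma$ is also a mark on every subset of $\Gamma$. We need two observations.

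(a) \emph{Let $R\leq U$ be $\cA$-subgroups such that $\cA_{U/R}$ has a base of size at most $B$. Then every coset $\Gamma$ of $U$ has a mark $(T,R)$.}

Let $T\subseteq\Gamma$ represent a translate of the base. Take $\pi$ as in the definition of a mark, and let $\Gamma'$ be the $U$-class containing $\pi(T)$. Run color refinement on $\Gamma/R$ and on the set of $R$-classes in $\Gamma'$, with pairs colored by $c+R$ and with the classes of the points of $T$ and $\pi(T)$ individualized. If $y\in\pi[x]$, then the classes of $x$ and $y$ receive the same color in every round. This follows by induction on the round, using a bijection for $\pi\cup\{(x,y)\}$. A bijection for $\pi$ now shows that each final color occurs on exactly $|R|$ points of $\Gamma'$, that is, on one $R$-class.

(b) \emph{The intersection $L$ of any family of subgroups of $G$ is the intersection of at most $h$ of them.}

Indeed, the rank of $G/L$ is at most $1+\log_p h\leq h$. So at most $h$ members of the family suffice to cut the socle of $G/L$ down to zero.

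The theorem is the case $U=G$, $j=0$ of the following claim.

\medskip

\textbf{Claim.} \emph{Let $\Gamma$ be a coset of an $\cA$-subgroup $U$, let $x_0\in\Gamma$, and let $(T_1,R_1),\ldots,(T_j,R_j)$ be marks on $\Gamma$, where $0\leq j\leq h$. Put $L=G\cap R_1\cap\dots\cap R_j$. Let $\pi\in\cW$ have domain $\{x_0\}\cup T_1\cup\dots\cup T_j$, and let $\Gamma'$ be the $U$-class of $\pi(x_0)$. Then there is an isomorphism $f:\Gamma\to\Gamma'$ such that, for all $x\in\Gamma$, the point $f(x)$ lies in the $L$-class containing $\pi[x]$.}

\medskip

We use induction on $|U|$, the case $U=0$ being trivial. For every basic set $X\subseteq U\setminus U^-$, Proposition~\ref{structure} and~(a) give a mark $(T_X,R_X)$ on $\Gamma$ with $X=(X+R_X)\setminus U^-$. Let $L'$ be the intersection of $L$ and all the $R_X$. By~(b), we can select at most $h$ of the old and new marks whose subgroups intersect in $L'$. Let $T$ be the union of their sets. Extend $\pi$ to a map $\pi'\in\cW$ with domain $T\cup\dom\pi$, and let $\pi_0$ be the restriction of $\pi'$ to $T$. Then $|\pi'|\leq K-2$, and $\pi_0[x]$ lies in one $L'$-class for each $x\in\Gamma$.

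A bijection $\beta$ for $\pi'$ maps $\Gamma$ onto $\Gamma'$. The pairs $(x,\beta(x))$ form a regular bipartite multigraph between the $U^-$-cosets in $\Gamma$ and the $U^-$-classes in $\Gamma'$. This multigraph has a perfect matching. So there are representatives $x_1,\ldots,x_s$ of the cosets such that $\beta(x_1),\ldots,\beta(x_s)$ represent the classes.

Apply the induction hypothesis to each coset $x_a+U^-$, with the selected marks and the map $\pi_a=\pi_0\cup\{(x_a,\beta(x_a))\}$. The resulting isomorphisms together form a bijection $f:\Gamma\to\Gamma'$. Both $\pi_a[x]$ and $\pi'[x]$ are contained in $\pi_0[x]$. So $f(x)$ lies in the $L'$-class containing $\pi'[x]$, and hence in the $L$-class containing $\pi[x]$.

It remains to check the colors of pairs $x,x'\in\Gamma$ from different $U^-$-cosets. Let $X=c(x,x')$. Extending $\pi'$ twice, we find $y\in\pi'[x]$ and $y'\in\pi'[x']$ with $c(y,y')=X$. By~\eqref{triangle},
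$$c(f(x),f(x'))\subseteq X+L'\subseteq X+R_X.$$
The points $f(x)$ and $f(x')$ lie in different $U^-$-classes. So their color is contained in $(X+R_X)\setminus U^-=X$. This proves the claim and the theorem.
\end{proof}

\section{Proof of Theorem~\ref{main2}}

\subsection{Line systems}

Let $V$ and $W$ be finite vector spaces over $\F_p$. A \emph{line system} is a list of \emph{constraints} $(v_i,\lambda_i,\gamma_i)$, where $0\neq v_i\in V$, $\lambda_i\in W^*$, and $\gamma_i:V\to\F_p$. A \emph{solution} is a map $f:V\to W$ such that for all $i$,
\begin{equation}\label{line}
\lambda_if(x)-\gamma_i(x)=\lambda_if(x')-\gamma_i(x')\quad\text{whenever } x-x'\in\langle v_i\rangle.
\end{equation}
Equivalently, $\Delta_{v_i}(\lambda_if-\gamma_i)=0$. The system is \emph{linear} if all $\gamma_i$ are linear functions. It is \emph{$K$-consistent} if for all $Z\subseteq V$ with $|Z|\leq K$ there are non-empty sets $\cF(Z)$ of maps $Z\to W$ satisfying~\eqref{line} on $Z$, such that restriction maps $\cF(Z')$ onto $\cF(Z)$ for $Z\subseteq Z'$.

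\begin{lemm}\label{graphs}
Let a line system with $s$ constraints be $K$-consistent and have no solution. Suppose that $d=\dim V$ satisfies $2^d\geq 200(s+d)^2$. Then there are non-isomorphic undirected graphs $\cX$ and $\cY$ with a $K$-strategy between them, such that $\cX$ is a Cayley graph over an elementary abelian $p$-group of rank $d+\dim W+O(\log(s+d))$. If the system is linear, then $\cY$ is a Cayley graph over the same group.
\end{lemm}

\begin{proof}
Add to $W$ one coordinate on which no $\lambda_i$ depends, and identify $V$ with $\F_p^d$. Let $\cL$ consist of the lines $\langle v_i\rangle$, the coordinate axes, and the line $\langle(1,\ldots,1)\rangle$.

Define an undirected color graph $\cY_0$ on $\Omega=V\times W$ as follows. If $0\neq x'-x\in\ell\in\cL$, then the pair of points $(x,w)$, $(x',w')$ has color $(\ell,+)$ when
$$\lambda_i(w'-w)=\gamma_i(x')-\gamma_i(x)\quad\text{for all } i \text{ with } v_i\in\ell,$$
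and color $(\ell,-)$ otherwise. All other pairs are uncolored. Define $\cX_0$ in the same way with all $\gamma_i$ replaced by zero. Then $\cX_0$ is a Cayley color graph over $\Omega$, and so is $\cY_0$ if the system is linear.

The maps $(x,w)\mapsto(x,w+f(x))$ with $f\in\cF(Z)$, restricted to at most $K$ points, form a $K$-strategy from $\cX_0$ to $\cY_0$. A bijection for such a map is obtained by extending $f$ to each $x\in V$ separately.

Suppose that there is an isomorphism from $\cX_0$ to $\cY_0$. For each $\ell\in\cL$ it preserves the equivalence relation $x'-x\in\ell$. So it induces a permutation of $V$ that preserves the parallel class of each $\ell\in\cL$. The axes force this permutation to have the form $x\mapsto(\varphi_1(x_1),\ldots,\varphi_d(x_d))$. The diagonal line forces $\varphi_j(x_j+1)-\varphi_j(x_j)$ to be independent of $j$ for each $x$, and hence to be constant. So the permutation is $x\mapsto ax+v$ for some scalar $a\neq 0$ and vector $v$. Since $(x,w)\mapsto(ax+v,w)$ is an automorphism of $\cX_0$, we may assume that the permutation is trivial. Then $(x,0)$ is mapped to $(x,f(x))$, where $f$ is a solution. This contradiction shows that $\cX_0\not\cong\cY_0$.

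We now remove the colors. Number them $1,\ldots,r$, where $r+1\leq 3(s+d)$. The degree of a point in any one color is at most $p|W|$, and it is divisible by $p$ because of the added coordinate. Let $H$ be the smallest elementary abelian $p$-group with $|H|>2(r+1)^2$. Partition $H\setminus\{0\}$ into sets $T_0,T_1,\ldots,T_r$ with $T_j=-T_j$ and $|T_j|=2j$ for $j\geq 1$. Then $|T_0|>|H|/2$, so $T_0$ generates $H$.

Let $\cX$ be the graph on $\Omega\times H$ in which distinct vertices $(\omega,z)$ and $(\omega',z')$ are adjacent in the following cases:
\begin{itemize}
\item $z=z'$;
\item $\omega=\omega'$ and $z'-z\in T_0$;
\item the pair $\omega,\omega'$ has color $j$ in $\cX_0$ and $z'-z\in T_j$.
\end{itemize}
Obtain $\cY$ from $\cY_0$ in the same way. This operation takes Cayley color graphs to Cayley graphs. The strategy lifts by acting identically on $H$.

It remains to recover $\cX_0$ from $\cX$, and $\cY_0$ from $\cY$. An edge inside a layer $\Omega\times\{z\}$ lies in at least $|\Omega|-2$ triangles. A vertex has at most $p|W||H|$ neighbors outside its layer. So the number of triangles containing an edge between two layers is at most
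$$2p|W||H|\leq 4p^2(r+1)^2|W|\leq\tfrac45|\Omega|<|\Omega|-2.$$
Thus the graph determines the layers. The edges between the layers of $z$ and $z'$ form a perfect matching exactly when $z'-z\in T_0$. The connected components of the union of these matchings are the columns $\{\omega\}\times H$. Two columns are joined by $(1+2j)|H|$ edges if the corresponding pair has color $j$, and by $|H|$ edges if it is uncolored. Hence $\cX\not\cong\cY$.
\end{proof}

\begin{lemm}\label{consistent}
Suppose that a line system has more than $m$ constraints, that any $m$ of the $\lambda_i$ are linearly independent, and that the list of the $v_i$ splits into $k$ linearly independent sublists. Then, for any functions $\gamma_i$, the system is $K$-consistent with $K=\lfloor 2^{m/k}/(2m+2)\rfloor$.
\end{lemm}

\begin{proof}
We apply Lemma~\ref{local} with $I=V$. An equation is a tuple $u=(u_i)$ of functions $u_i:V\to\F_p$ such that $u_i$ has zero sum on every line parallel to $v_i$. Put
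$$(\partial u)(x)=\sum_iu_i(x)\lambda_i,\qquad\gamma(u)=\sum_{i,x}u_i(x)\gamma_i(x).$$
Let $\|u\|=|Y|$, where $Y$ is the union of the supports of the $u_i$. The conditions~\eqref{line} are equations of size $2$.

Let $0<\|u\|\leq 2^{m/k}$. For $x\in Y$, let $e(x)$ be the number of indices $i$ such that $x+\langle v_i\rangle$ contains another point of $Y$. Complete one of the $k$ sublists to a basis of $V$, and let $\xi$ be a uniformly random point of $Y$. The binary entropy of the coordinate of $\xi$ at $v_i$, given all other coordinates, is at least the probability that $\xi+\langle v_i\rangle$ contains another point of $Y$. By the chain rule, these conditional entropies sum to at most $\log_2|Y|$.

Adding over the sublists, we see that the average of $e(x)$ is at most $k\log_2|Y|\leq m$. So $e(x)\leq m$ for at least $|Y|/(m+1)$ points $x\in Y$. At such a point, at least one and at most $m$ of the values $u_i(x)$ are non-zero, and therefore $(\partial u)(x)\neq 0$. Thus Lemma~\ref{local} applies with $C=m+1$ and $2t=2^{m/k}$.
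\end{proof}

Let $v_1,\ldots,v_r\in V$ be linearly independent and $\gamma:V\to\F_p$. The \emph{cube system} for these data has unknown functions $u_1,\ldots,u_r$ with zero sum, so that $\dim W=r-1$, and constraints
$$\Delta_{v_1}(u_1-\gamma)=0,\qquad\Delta_{v_i}u_i=0\quad(2\leq i\leq r).$$
By Lemma~\ref{consistent}, it is $\lfloor 2^{r-1}/(2r)\rfloor$-consistent. If it has a solution, then
\begin{equation}\label{cube}
\Delta_{v_1}\cdots\Delta_{v_r}\gamma=0.
\end{equation}
This will suffice for Statement~(2) of the theorem. Statement~(1) needs linear systems, and a linear $\gamma$ always satisfies~\eqref{cube} for $r\geq 2$. We give two constructions, depending on the size of $p$.

Functions on $V$ are identified with polynomials of degree less than $p$ in each variable. Recall that a function has degree less than $j$ if and only if it is annihilated by all products of $j$ operators $\Delta_v$.

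\subsection{Large primes}

\begin{prop}\label{largep}
If $2\leq 2m\leq p$, then there is a linear line system with $\dim V=\dim W=m$ and $2m$ constraints that has no solution and is $\lfloor 2^{m/2}/(2m+2)\rfloor$-consistent.
\end{prop}

\begin{proof}
Take distinct $a_1,\ldots,a_{2m}\in\F_p$ and $V=W=\F_p^m$. Let $v_i=(1,a_i,\ldots,a_i^{m-1})$, and let $\lambda_i$ be the dot product with $v_i$. Let $\gamma_1$ be a linear function with $\gamma_1(v_1)=1$, and let $\gamma_i=0$ for $i>1$. Any $m$ of the $v_i$ form a basis, so Lemma~\ref{consistent} applies with $k=2$.

Let $g:V\to W$ satisfy $\Delta_{v_i}\lambda_ig=0$ for all $i$ and take values in a subspace $W'$ of dimension $j$. We show by induction on $j$ that every product of $j$ difference operators annihilates $g$. The case $j=0$ is clear. If $j>0$, then fewer than $m$ of the $\lambda_i$ vanish on $W'$. For each of the other indices $i$, the function $\Delta_{v_i}g$ satisfies the same conditions and takes values in $W'\cap\ker\lambda_i$, which has dimension $j-1$. These $v_i$ span $V$. So every $\Delta_v$ lies in the ideal generated by these $\Delta_{v_i}$ in the algebra of translations, and the induction step follows.

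If $f$ is a solution, then the above applies to every $g=\Delta_vf$. Hence $\deg f\leq m<p$. So $\lambda_if(x+tv_i)-\lambda_if(x)=t\gamma_i(v_i)$ is an identity of polynomials in $x$ and $t$. Its terms of degree one give $\lambda_i(Lv_i)=\gamma_i(v_i)$, where $L$ is the linear part of $f$. The left-hand side is the value at $a_i$ of a polynomial of degree at most $2m-2$ that does not depend on $i$. This polynomial vanishes at the $2m-1$ points $a_2,\ldots,a_{2m}$ but not at $a_1$, a contradiction.
\end{proof}

\subsection{Small primes}

We shall build a solvable linear system that forces one coordinate of every solution to violate~\eqref{cube}. It is a chain of blocks, each of which raises the order of a non-vanishing difference by $p-1$.

In the next two lemmas, $e_1,\ldots,e_{p+1}$ is a basis of a space $E$ with coordinates $x_1,\ldots,x_{p+1}$. We put
$$e=e_1+\dots+e_{p+1},\qquad D=\Delta_{e_1}+\dots+\Delta_{e_{p+1}}-\Delta_e.$$

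\begin{lemm}\label{block1}
Let $g:E\to\F_p$ satisfy $\Delta_{e_i}\Delta_{e-e_i}g=0$ for all $i$, and let $\Delta_{e_1}\cdots\Delta_{e_p}g=0$. Then $Dg=0$.
\end{lemm}

\begin{proof}
Let $y_i$ denote the formal derivative with respect to $x_i$, and let $y=\sum_iy_i$.

We first show that $\deg g<p$. Otherwise, applying suitable difference operators, we may assume that $\deg g=p$. Applying forms of degree $p$ in the $y_i$ to $g$ gives a non-zero linear function $\varphi$ on these forms. It vanishes on each $y_i^p$. By the hypothesis, it also vanishes on $y_1\cdots y_p$ and on the multiples of each $y_i(y-y_i)$.

For $S\subseteq\{1,\ldots,p+1\}$ with $1\leq|S|\leq p$, put
$$a_S=\varphi\Bigl(y^{p-|S|}\prod_{i\in S}y_i\Bigr).$$
We may replace $y_i^2$ by $y_iy$ under $\varphi$. So $\varphi$ takes the value $a_S$ on every monomial with support $S$. In particular, $a_S=0$ if $|S|=1$. Expanding one factor $y$, we obtain
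\begin{equation}\label{rec}
(1-|S|)\,a_S=\sum_{j\notin S}a_{S\cup\{j\}}\qquad(|S|<p).
\end{equation}
Let $\alpha_l$ be the value $a_S$ for the complement $S$ of $\{l\}$. By downward induction, for $2\leq|S|\leq p$ we have
$$a_S=\kappa_{|S|}\sum_{l\notin S}\alpha_l\quad\text{with }\kappa_{|S|}\neq 0.$$
Indeed, $\kappa_p=1$, and the right-hand side of~\eqref{rec} equals $\kappa_{|S|+1}(p-|S|)\sum_{l\notin S}\alpha_l$.

For $S=\{i\}$, equation~\eqref{rec} now gives $\sum_{l\neq i}\alpha_l=0$. So all $\alpha_l$ are equal. But $\alpha_{p+1}=\varphi(y_1\cdots y_p)=0$. Hence $\varphi=0$, a contradiction.

On polynomials of degree less than $p$, the derivative $\partial_v$ along $v$ satisfies
$$\Delta_v=\sum_{j=1}^{p-1}\partial_v^j/j!,\qquad\partial_v=\sum_{j=1}^{p-1}(-1)^{j-1}\Delta_v^j/j.$$
By the second formula and the hypothesis, $y_i(y-y_i)g=0$. So $y_i^jg=y_iy^{j-1}g$, and $\sum_iy_i^jg=y^jg$ for all $j\geq 1$. The first formula now gives $Dg=0$.
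\end{proof}

\begin{lemm}\label{block2}
There are polynomials $g^*,f_1^*,\ldots,f_{p+1}^*$ on $E$ of degree at most $p$ such that
$$\Delta_{e_i}(f_i^*-g^*)=0,\qquad\Delta_{e-e_i}f_i^*=0,\qquad Dg^*=1.$$
\end{lemm}

\begin{proof}
Put $\sigma=\sum_jx_j$, and reduce modulo $p$ the integer polynomials
$$g^*=\frac1p\Bigl(\sigma^p-\sum_jx_j^p\Bigr),\qquad f_i^*=\frac1p\bigl(\sigma^p-x_i^p-(\sigma-x_i)^p\bigr).$$
The difference $f_i^*-g^*$ does not involve $x_i$. The polynomial $f_i^*$ is an integer polynomial in $x_i$ and $\sigma$, and modulo $p$ both are invariant under translation by $e-e_i$. Finally, over the integers,
$$pDg^*=(p+1)\bigl((\sigma+1)^p-\sigma^p\bigr)-(\sigma+p+1)^p+\sigma^p\equiv p\bigl((\sigma+1)^p-\sigma^p\bigr)\equiv p\pmod{p^2}.\qedhere$$
\end{proof}

\begin{prop}\label{smallp}
Let $n\geq 1$ and $m=n(p-1)$. There is a linear line system with
$$\dim V=m+2,\qquad\dim V+\dim W=n(4p-1)+2,$$
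and $O(m)$ constraints, that has no solution and is $\lfloor 2^m/(2m+2)\rfloor$-consistent.
\end{prop}

\begin{proof}
Let $V$ have a basis consisting of $a_0$, $a_1$, and vectors $b_{j,i}$, where $1\leq j\leq n$ and $1\leq i\leq p-1$. Put $a_j=a_0$ for even $j$ and $a_j=a_1$ for odd $j$. Fix a linear function $g_0$ with $g_0(a_0)=1$.

The $j$th block uses the space $E_j=\langle a_0,a_1,b_{j,1},\ldots,b_{j,p-1}\rangle$ with the basis
$$e_i=b_{j,i}\ \ (i<p),\qquad e_p=a_j,\qquad e_{p+1}=a_{j-1}-e_1-\dots-e_p.$$
Thus $e=a_{j-1}$. The block has $2p+1$ unknown functions on $V$, namely $g_j$, $h_1,\ldots,h_{p-1}$, and $f_1,\ldots,f_{p+1}$. We omit the index $j$ from $e_i$, $h_i$, $f_i$, and $D$. With $g=g_j+\sum_ih_i$, the constraints of the block are
\begin{equation}\label{b1}
\Delta_{e_i}h_i=0\ \ (i<p),\qquad\Delta_{e_i}(f_i-g)=0,\quad\Delta_{e-e_i}f_i=0\ \ (i\leq p+1),
\end{equation}
\begin{equation}\label{b2}
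\Delta_e\Bigl(\sum_if_i-g-g_{j-1}\Bigr)=0.
\end{equation}
By~\eqref{b1}, $\Delta_ef_i=\Delta_{e_i}f_i=\Delta_{e_i}g$. So in the presence of~\eqref{b1}, the constraint~\eqref{b2} is equivalent to
\begin{equation}\label{b3}
Dg=\Delta_{a_{j-1}}g_{j-1}.
\end{equation}

To the $n$ blocks add the cube system for the $m+1$ vectors $b_{j,i}$ and $a_n$, with new unknowns and with the unknown $g_n$ in the role of $\gamma$. The only function in these constraints that is not an unknown is $g_0$. So we obtain a linear line system with $\dim W=n(2p+1)+m$, as required.

\emph{The system has no solution.} Suppose that it has one, and put $B_j=\prod_i\Delta_{b_{j,i}}$. In the $j$th block, \eqref{b1} gives
$$\Delta_{e_i}\Delta_{e-e_i}g=0,\qquad\Delta_{e_1}\cdots\Delta_{e_p}g=B_j\Delta_{a_j}g_j.$$
Apply Lemma~\ref{block1} to the function $B_1\cdots B_{j-1}g$ on each coset of $E_j$. In view of~\eqref{b3}, we get the implication
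$$B_1\cdots B_j\Delta_{a_j}g_j=0\quad\Longrightarrow\quad B_1\cdots B_{j-1}\Delta_{a_{j-1}}g_{j-1}=0.$$
The left-hand equality holds for $j=n$ by~\eqref{cube}. Hence $\Delta_{a_0}g_0=0$, a contradiction.

\emph{The system is consistent.} It suffices to find a solution of the $n$ blocks. Indeed, once $g_n$ is fixed, such a solution can be combined with the local solutions of the cube system, which is $\lfloor 2^m/(2m+2)\rfloor$-consistent for every $\gamma$.

Let $\beta_{j,i}$ be the coordinate at $b_{j,i}$. We solve the blocks one by one, so that $P_j=\Delta_{a_j}g_j$ is a scalar multiple of the product of all $\beta_{l,i}$ with $l\leq j$. Initially $P_0=1$. The function $P_{j-1}$ is invariant under translations by $E_j$. Regard the polynomials of Lemma~\ref{block2} for $E_j$ as functions on $V$, by means of the coordinate projection onto $E_j$. Since $\deg g^*\leq p$, we can write
$$g^*=\beta_{j,1}\cdots\beta_{j,p-1}\,\ell+\sum_{i<p}h_i^*,$$
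where $\deg\ell\leq 1$ and $h_i^*$ does not involve $\beta_{j,i}$. Put
$$f_i=P_{j-1}f_i^*,\qquad h_i=P_{j-1}h_i^*,\qquad g_j=P_{j-1}\,\beta_{j,1}\cdots\beta_{j,p-1}\,\ell.$$
Then $g=P_{j-1}g^*$, so \eqref{b1} and~\eqref{b3} hold by Lemma~\ref{block2}. The function $\Delta_{a_j}\ell$ is constant, and so $P_j$ has the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Each system used below has $O(N)$ constraints and $\dim V\geq N/20$ for large $N$. So Lemma~\ref{graphs} applies. There is an integer $N'=N-O(\log N)$ such that this lemma yields graphs over a group of rank at most $N$ whenever $\dim V+\dim W\leq N'$. Lemma~\ref{subgroup} then yields graphs over $C_p^N$.

If $N'\geq 4p+1$, apply Proposition~\ref{smallp} with $n=\lfloor(N'-2)/(4p-1)\rfloor$. Here
$$m=n(p-1)\geq\frac{(N'-2)(p-1)}{2(4p-1)}\geq\frac{N'-2}{14},$$
and $m=\frac{p-1}{4p-1}N-O(\log N)$ for fixed $p$. If $N'\leq 4p$, apply Proposition~\ref{largep} with $m=\lfloor N'/8\rfloor$. In both cases we obtain a $K$-strategy with $K\geq 2^{N/16-O(\log N)}$. This proves Statement~(1).

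For Statement~(2), take $r=\lfloor N'/2\rfloor$ and the cube system for the standard basis of $V=\F_p^r$ with $\gamma=x_1\cdots x_r$. It has no solution by~\eqref{cube}, and it is $2^{N/2-O(\log N)}$-consistent.
\end{proof}

\section{Proofs of Theorems~\ref{main3} and~\ref{main4}}

\begin{proof}[Proof of Theorem~\ref{main3}]
Put $(q,\rho)=(p,3)$ for odd $p$ and $(q,\rho)=(8,2)$ for $p=2$. By Lemma~\ref{subgroup}, it suffices to prove a lower bound linear in $k$ for $G=(\Z/q^k\Z)^\rho$, where $k=3\cdot 2^j$.

For such $k$ there is a simple cubic bipartite Ramanujan graph on $2k$ vertices~\cite{MSS}. In this graph, at least $\varepsilon|A|$ edges leave each set $A$ of at most $k$ vertices, where $\varepsilon=(3-2\sqrt2)/2$. We use it to write down a system of equations
\begin{equation}\label{signs}
\prod_{a\in\eta}\chi_{\eta,a}(m_a)=\tau_\eta
\end{equation}
with one unknown unit $m_a\in\Z/q\Z$ for each site $a$. Here $a\in\eta$ means that $a$ and $\eta$ are incident.
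\begin{itemize}
\item For odd $p$, the sites $a$ are the edges and the equations $\eta$ are the vertices. All $\chi_{\eta,a}$ are the Legendre symbol. The sites are split into three perfect matchings.
\item For $p=2$, the sites are the vertices and the equations are the edges. The three characters $\chi_{\eta,a}$ at a vertex $a$ are the three non-trivial characters of $(\Z/8\Z)^*$. The sites are split into the two parts of the graph.
\end{itemize}
In both cases the sites can be labeled $(\alpha,i)$, where $1\leq\alpha\leq\rho$ and $0\leq i<k$, so that each equation involves exactly one site for each $\alpha$. Different equations have different sets of sites. Let $\tau_\eta=-1$ for one equation and $\tau_\eta=1$ for all others. The product of all equations reads $1=-1$, so there is no solution.

Modulo squares, \eqref{signs} is a linear system over $\F_2$. Its linear combinations are sets $u$ of equations, and we put $\|u\|=|u|$. Let $|u|\leq k$. For odd $p$, the support of $\partial u$ is the set of edges leaving $u$, so $|u|\leq|\supp\partial u|/\varepsilon$. For $p=2$, the support is the set $A'$ of vertices incident with one or two edges of $u$. Let $A$ be the set of vertices incident with three edges of $u$. Then $|A|\leq k$, and every edge leaving $A$ belongs to $u$ and ends in $A'$. So $\varepsilon|A|\leq 2|A'|$ and
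$$|u|\leq\tfrac12(3|A|+2|A'|)\leq(3/\varepsilon+1)|A'|.$$
Thus Lemma~\ref{local} provides local solutions on all sets of at most $\rho K$ sites, where $K=\lfloor c'k\rfloor$ for an absolute constant $c'>0$.

Define a Cayley color graph $\cY$ over $G$ as follows. The color of a difference $g=(g_\alpha)$ is the list of the $p$-adic valuations of the $g_\alpha$, sometimes supplemented by a sign. The sign is present when $g_\alpha=q^{i_\alpha}u_\alpha$ for all $\alpha$, where the $u_\alpha$ are units and the $(\alpha,i_\alpha)$ are the sites of an equation $\eta$. It equals $\tau_\eta\prod_\alpha\chi_{\eta,(\alpha,i_\alpha)}(u_\alpha)$. Define $\cX$ in the same way with all $\tau_\eta$ replaced by $1$.

Suppose that $f$ is an isomorphism from $\cX$ to $\cY$. We may assume that $f(0)=0$. Since $f$ preserves the valuations of differences, it acts on each coordinate separately, and in coordinate $\alpha$ it takes $q^i$ to $q^im_{(\alpha,i)}$ for some unit $m_{(\alpha,i)}$. Comparing the signs of the elements $(q^{i_\alpha})$ and of their images, we see that these units solve~\eqref{signs}. Hence $\cX\not\cong\cY$.

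It remains to construct a $K$-strategy. Write the coordinates in base $q$. Two elements of $G$ \emph{split} at the site $(\alpha,i)$ if $i$ is the lowest position in which their $\alpha$th coordinates differ. For $Z\subseteq G$, let $I(Z)$ be the set of sites at which two elements of $Z$ split. Then $|I(Z)|\leq\rho|Z|$.

Let $\cW$ consist of the maps $\pi:Z\to G$ with $|Z|\leq K$ for which there are units $m_a$, $a\in I(Z)$, representing an element of $\cF(I(Z))$ and having the following property. Any two points of $Z$ split at the same sites as their images, and at each such site $a$ the map $\pi$ multiplies the difference of their digits by $m_a$ modulo $q$. These maps preserve the valuations of differences. They preserve the signs, because the $m_a$ satisfy every equation~\eqref{signs} whose sites lie in $I(Z)$. Clearly, $\cW$ is closed under restrictions.

Let $\pi\in\cW$ have domain $Z$ with $|Z|<K$. If $Z$ is empty, take the identity as a bijection for $\pi$. Otherwise, partition each coordinate into \emph{cells}. The coordinates of the points of $Z$ form one-element cells. Any other cell is determined by a string of $i$ lowest digits that occurs in $Z$. It consists of all elements that start with this string and whose next digit differs from that of every point of $Z$ starting with it. We attach the site $(\alpha,i)$ to this cell. The map $\pi$ induces a bijection between the cells for $Z$ and the cells for $\pi(Z)$.

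We define the bijection for $\pi$ separately on each product of $\rho$ cells. First extend the local solution $(m_a)$ to the at most $\rho$ sites attached to these cells. One-element cells are mapped according to $\pi$. For a cell with site $(\alpha,i)$, choose $z\in Z$ starting with its string. Replace the $i$ lowest digits of an element $x$ of the cell by those of $\pi(z)$, replace the digit $x_i$ by
$$\pi(z)_i+m_{(\alpha,i)}(x_i-z_i)\pmod q,$$
and keep the higher digits. Here all digits are taken in coordinate $\alpha$. This affine map of digits agrees with $\pi$ on the points of $Z$ that start with the string. So the cell is mapped bijectively onto the corresponding cell for $\pi(Z)$.

A point $x$ of the product splits from the points of $Z$ only at sites of $I(Z)$ and at the attached sites, and the differences of digits are multiplied by the corresponding units. So $\pi$ extended to $x$ lies in $\cW$. Thus $\cW$ is a $K$-strategy, and $\wl_0(G)\geq K$.
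\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
Statement~(3) implies Statement~(2) by Theorem~\ref{main1}, and Statement~(2) obviously implies Statement~(1). Assume Statement~(1), and write $G\in\mathcal{K}$ as $C_{p^{k_1}}\times\dots\times C_{p^{k_N}}$ with $k_1\geq\dots\geq k_N\geq 1$. By Lemma~\ref{subgroup} and Theorem~\ref{main2}, the rank $N$ is bounded. By Lemma~\ref{subgroup} and Theorem~\ref{main3}, the numbers $k_2,\ldots,k_N$ are bounded if $p=2$, and the numbers $k_3,\ldots,k_N$ are bounded if $p$ is odd. So the first factor, or respectively the product of the first two factors, has bounded index in $G$.
\end{proof}

\end{document}
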